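\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb,mathrsfs,tikz,hyperref}

\title{A Short Proof of Born's Rule\\ for Arbitrary Cauchy Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Hilbert}{\mathscr{H}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\ZZZ}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Born}{\mathbb{P}^{\psi}_{\Sigma}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\Pdet}{\mathbb{P}^{\psi,\varepsilon}_{\det,\sP}}
\newcommand{\vx}{\boldsymbol{x}}
\newcommand{\vy}{\boldsymbol{y}}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{informal}{Theorem 1 (informal statement)}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\begin{document}
\maketitle

\begin{abstract}
A layer of ideal particle detectors on a curved Cauchy surface $\Sigma$ can be imitated by position measurements on many small pieces of constant-time hyperplanes. Lienert and Tumulka proved that the statistics of these measurements converge to the $|\psi_\Sigma|^2$ distribution, provided that neither interaction nor propagation is faster than light. We give a much shorter proof of their theorem, for the same detection process and with no additional hypothesis. We consider only the probability that a given group of detectors never clicks. Two quantities that change monotonically from one time step to the next enclose it between two Born probabilities, and inclusion--exclusion does the rest. The method also confirms their conjecture that the limit is the same when double detections are not excluded.
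\end{abstract}

\section{Introduction}

\subsection{The Curved Born Rule}

Born's rule assigns the density $|\psi_t|^2$ to the particle configuration found at time $t$. In Minkowski space-time, a quantum system has a state $\psi_\Sigma$ on every Cauchy surface $\Sigma$, and one expects detectors spread over $\Sigma$ to find a configuration with density $|\psi_\Sigma|^2$. Following Lienert and Tumulka \cite{LT}, we call this the \emph{curved Born rule}. As they stress, it cannot simply be postulated, since the measurement rules for the horizontal hyperplanes of a single Lorentz frame already predict the result of every experiment. It has to be derived from those rules.

\subsection{The Curved Born Rule as a Theorem}

The derivation in \cite{LT} starts from a unitary evolution between Cauchy surfaces with two properties, interaction locality (IL) and propagation locality (PL). Detectors in regions $Q_1,\ldots,Q_r$ of $\Sigma$ are modeled as follows. At each time $k\varepsilon$, one measures whether there is a particle in the horizontal piece just above $Q_\ell$. One then removes everything that has crossed $\Sigma$, so that no particle is counted twice. The result $L_\ell$ is $1$ if the $\ell$-th detector clicked at some time, and $0$ otherwise.

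\begin{informal}
Assume (IL) and (PL). As $\varepsilon\to0$, the distribution of $(L_1,\ldots,L_r)$ tends to the one that $|\psi_\Sigma|^2$ predicts for which of the regions $Q_1,\ldots,Q_r$ are occupied.
\end{informal}

The original proof computes and then estimates the probability of each complete record of clicks. Ours avoids this computation. By inclusion--exclusion, it is enough to know, for every group of detectors, the probability that the whole group stays silent. Let $Q$ be the region covered by the group. For a test region $Y$, consider the number
\[
p_k(Y)=\Prob\left(\begin{array}{c}\text{the group is silent up to time $k\varepsilon$, and there is no}\\ \text{particle in the part of $Y\subseteq\Sigma$ later than $k\varepsilon$}\end{array}\right),
\]
where the second condition is evaluated with the projection-valued measure of $\Sigma$. For $Y$ near $Q$, this number starts as a Born probability and ends, essentially, as the probability of silence. The point is that it \emph{increases} with $k$ if $Y$ is $Q$ enlarged by $\varepsilon$, and \emph{decreases} if $Y$ is $Q$ reduced by $\varepsilon$. The probability of silence is therefore trapped between two Born probabilities with a common limit.

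\bigskip

Section~\ref{sec:rem} relates this argument to earlier work. Sections~\ref{sec:dynamics} and~\ref{sec:detectors} recall the framework of \cite{LT}, Section~\ref{sec:thm} states the results, and Section~\ref{sec:proofs} proves them. Section~\ref{sec:conclusions} concludes.

\section{Remarks}\label{sec:rem}

\begin{enumerate}
\item \emph{The original proof.} Theorem~\ref{thm:prob}, with all the definitions it involves, is due to Lienert and Tumulka \cite{LT}; it extends an early result of Bloch \cite{Bloch}. Their proof \cite[Sec.~7.2]{LT} runs through eight propositions. It uses reduced evolution operators and auxiliary density matrices to obtain a closed formula for each record, and bounds this formula by projections. Summing the upper bounds takes a further argument, because they are not mutually orthogonal. These steps are absent here, and no result of \cite{LT} is assumed. We do keep some of its ideas: Cauchy surfaces glued from parts of $\Sigma$ and of hyperplanes, the reading of (PL) as an inequality between projections, and the squeeze between enlarged and reduced regions. The uniqueness argument in Section~\ref{sec:proofunique} is also theirs.

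\item \emph{The proof of Lill and Tumulka.} The only other derivation in this framework that we know of is \cite{Lill}. It constructs piecewise flat Cauchy surfaces approximating $\Sigma$, establishes Born's rule on them, and passes to the limit. It is simpler than the original, but it concerns a different detection process and assumes the Born and collapse rules on all tilted hyperplanes as well. We use these rules only on horizontal hyperplanes, and need no triangulation.

\item \emph{Probabilities of emptiness.} That a random point set is characterized by the probabilities of regions being empty is a classical idea going back to R\'enyi \cite{Renyi}; see \cite[Sec.~9.2]{DVJ}. It serves in \cite{LT} to prove uniqueness. Lill and Tumulka \cite[Remark~2]{Lill} point out that it does not by itself reduce the theorem to the case of one detector, since experiments with different numbers of detectors need not obviously fit together. This difficulty does not arise below: all $r$ detectors stay switched on, and we sum over the results of those outside the group. The monotonicity argument is analogous to the energy estimate on a truncated cone for a hyperbolic equation.

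\item \emph{Scope.} Neither the dimension of space nor the purity of the initial state plays a role in the proof. The assumption of \cite{LT} that $\Sigma$ lies in the future of the initial hyperplane matters only for the physical interpretation, and we drop it.
\end{enumerate}

\section{Definitions Used for the Dynamics}\label{sec:dynamics}

Fix a Lorentz frame and write space-time points as $x=(x^0,\vx)$. Call $x$ and $y$ \emph{causally related} if $|\vx-\vy|\le|x^0-y^0|$; this includes $x=y$. Future and past always mean causal future and past. A \emph{Cauchy surface} is a set that every inextendible causal curve meets exactly once. Taking straight lines for these curves shows that distinct points of a Cauchy surface $S$ are never causally related, and that $S$ is the graph $x^0=f(\vx)$ of a function on $\RRR^3$ with
\begin{equation}\label{lip}
|f(\vx)-f(\vy)|<|\vx-\vy|\qquad\text{for }\vx\ne\vy .
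\end{equation}
The future of $S$ is $\{x^0\ge f(\vx)\}$. We use the homeomorphism $x\mapsto\vx$ to describe subsets of $S$ by subsets $Y\subseteq\RRR^3$, and speak of the part of $S$ \emph{above} $Y$. In these coordinates, the volume measure $\mu_S$ has density $(1-|\nabla f|^2)^{1/2}\le1$. Subsets are understood to be Borel sets.

\subsection{Configuration Space}

For $R\subseteq S$, let $\Gamma(R)$ be the set of finite subsets of $R$. Its $n$-particle sector inherits a topology and a measure from $R^n$ modulo permutations, and $\Gamma(R)$ is the disjoint union of the sectors. For $Y\subseteq\RRR^3$, we write $\emptyset(Y)$ for the set of configurations with no point above $Y$, and $\exists(Y)$ for its complement. If $Y$ is a $\mu_S$-null set, then $\exists(Y)$ is a null set in $\Gamma(S)$.

\subsection{Hypersurface Evolution}

\begin{defn}
A \emph{hypersurface evolution} provides, for every subset $R$ of a Cauchy surface, a Hilbert space $\Hilbert_R$ carrying a projection-valued measure (PVM) $P_R$ on $\Gamma(R)$. It also provides unitaries $U_S^{S'}:\Hilbert_S\to\Hilbert_{S'}$ between Cauchy surfaces, with $U_S^S=I$ and $U_{S'}^{S''}U_S^{S'}=U_S^{S''}$. The following are required.
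\begin{enumerate}
\item[(i)] $P_S$ vanishes on null sets.
\item[(ii)] The vacuum projection $P_S(\{\emptyset\})$ has rank one.
\item[(iii)] For disjoint $R,R'\subseteq S$, one has $\Hilbert_{R\cup R'}=\Hilbert_R\otimes\Hilbert_{R'}$ and $P_{R\cup R'}=P_R\otimes P_{R'}$, where $\Gamma(R\cup R')$ is identified with $\Gamma(R)\times\Gamma(R')$.
\end{enumerate}
\end{defn}

By (ii) and (iii), every $P_R(\{\emptyset\})$ has rank one. A vector of $\Hilbert_S$ is \emph{concentrated in} $R\subseteq S$ if it lies in the range of $P_S(\{q:q\subseteq R\})$. Let $\Gr(R,S')$ be the set of points of $S'$ causally related to some point of $R$. The two locality hypotheses are as follows.\footnote{The formulation of (IL) in \cite{LT} has a further clause about the second factor, which we do not need. Of (PL) we use only that the image is concentrated in every Borel set containing $\Gr(R,S')$, so the measurability of $\Gr(R,S')$ itself is immaterial.}
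\begin{enumerate}
\item[(IL)] If $R\subseteq S\cap S'$, then $U_S^{S'}=I_R\otimes U'$ for some unitary $U':\Hilbert_{S\setminus R}\to\Hilbert_{S'\setminus R}$.
\item[(PL)] $U_S^{S'}$ maps vectors concentrated in $R$ to vectors concentrated in $\Gr(R,S')$.
\end{enumerate}
For examples, see \cite[Sec.~4]{LT}.

From now on we work in the Heisenberg picture. That is, we use the $U_S^{S'}$ to identify every $\Hilbert_S$ with $\Hilbert:=\Hilbert_{\Sigma_0}$, where $\Sigma_0=\{x^0=0\}$. All the $P_S$ then act on $\Hilbert$. For a unit vector $\psi\in\Hilbert$, the \emph{curved Born distribution} on $\Gamma(\Sigma)$ is
\[
\Born(M):=\langle\psi|P_\Sigma(M)|\psi\rangle .
\]
Before the identification, this reads $\langle\psi_\Sigma|P_\Sigma(M)|\psi_\Sigma\rangle$ with $\psi_\Sigma=U_{\Sigma_0}^\Sigma\psi$.

\subsection{A Consequence of (PL)}

Let $V_S(Y):=P_S(\emptyset(Y))$ be the projection for ``no particle on $S$ above $Y$.'' Note that $V_S(Y)V_S(Y')=V_S(Y\cup Y')$.

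\begin{prop}\label{prop:void}
Assume (PL). Let $S,S'$ be Cauchy surfaces and $Y,Y'\subseteq\RRR^3$. Suppose that $\vy\in Y'$ implies $\vx\in Y$ whenever $x\in S$ and $y\in S'$ are causally related. Then $V_S(Y)\le V_{S'}(Y')$. In particular, $V_S(Y)=V_{S'}(Y)$ if $S$ and $S'$ coincide above $Y$.
\end{prop}

\begin{proof}
A vector in the range of $V_S(Y)$ is concentrated in the part $R$ of $S$ above $Y^c$. By hypothesis, $\Gr(R,S')$ has no point above $Y'$, so by (PL) the vector lies in the range of $V_{S'}(Y')$. For the last statement, apply this in both directions: a common point of $S$ and $S'$ is causally related to no other point of either.
\end{proof}

\section{Definitions Used for the Detectors}\label{sec:detectors}

This section restates the detection process of \cite[Sec.~5]{LT} in the Heisenberg picture. Let $\Sigma$ be a Cauchy surface, the graph of $f$.

\begin{defn}
An \emph{admissible partition} $\sP$ is given by disjoint bounded sets $Q_1,\ldots,Q_r\subseteq\RRR^3$, not all empty, with $\mu_\Sigma(\partial Q_\ell)=0$. The rest of $\Sigma$ carries no detector. For $L\in\{0,1\}^r$, put
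\[
M_\sP(L):=\bigcap_{\ell:\,L_\ell=0}\emptyset(Q_\ell)\;\cap\bigcap_{\ell:\,L_\ell=1}\exists(Q_\ell)\ \subseteq\ \Gamma(\Sigma).
\]
\end{defn}

For $\varepsilon>0$ and $k\in\ZZZ$, let $\Upsilon_k$ be the hyperplane $\{x^0=k\varepsilon\}$, and define subsets of $\RRR^3$ by
\begin{gather*}
A_k:=\{f>k\varepsilon\},\qquad F_k:=\{f\le k\varepsilon\},\qquad C_k:=A_{k-1}\cap F_k,\\
B_k:=\{\vy:\ |\vx-\vy|\le k\varepsilon-f(\vx)\text{ for some }\vx\in C_k\}.
\end{gather*}
Thus $F_k$ is where $\Upsilon_k$ lies in the future of $\Sigma$, and $B_k$ is where it lies in the future of the part of $\Sigma$ above $C_k$; see Figure~\ref{fig}. In particular, $B_k\subseteq F_k$. (In \cite{LT}, $Q_\ell$ is called $P_\ell$ and $F_k$ is called $B_k\cup R_k$.) Let $\kappa$ be the largest and $K$ the smallest integer such that
\begin{equation}\label{kappaK}
Q_1\cup\cdots\cup Q_r\ \subseteq\ A_{\kappa-1}\cap F_K .
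\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\draw[gray] (2,1) node[left,black]{$\Sigma$} -- (8,4);
\draw[thick,dashed] (1,2) node[left]{$\Xi_{k-1}$} -- (4,2) -- (6,3);
\draw[thick] (1,3) node[left]{$\Xi_k$} -- (6,3) -- (8,4);
\draw[dotted,thick] (4,2) -- (3,3);
\draw[line width=2.5pt] (3,3) -- node[above]{$B_k$} (6,3);
\node[below right] at (5,2.5) {$C_k$};
\node[below right] at (7,3.5) {$A_k$};
\draw[<->] (1.5,2) -- node[right]{$\varepsilon$} (1.5,3);
\end{tikzpicture}
\caption{One time step, with time drawn upward. The dotted line is a light ray. The surfaces $\Xi_{k-1}$ and $\Xi_k$ are introduced in Section~\ref{sec:recursion}; both follow $\Sigma$ above $A_k$.}
\label{fig}
\end{figure}

Splitting $\Upsilon_k$ into its parts above $A_k$ and $F_k$ gives a factorization $\Hilbert=\Hilbert_{A_k}\otimes\Hilbert_{F_k}$. The \emph{removal map}
\[
T_k(\rho):=(\tr_{F_k}\rho)\otimes P_{F_k}(\{\emptyset\})
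\]
resets the second factor to the vacuum. It is linear and preserves positivity and the trace. A result of the measurement at time $k\varepsilon$ is a vector $s_k=(s_{k\ell})_\ell\in\{0,1\}^r$, with projection
\[
\Pi_k(s_k):=P_{\Upsilon_k}\Bigl(\bigcap_{\ell:\,s_{k\ell}=0}\emptyset(Q_\ell\cap B_k)\;\cap\bigcap_{\ell:\,s_{k\ell}=1}\exists(Q_\ell\cap B_k)\Bigr).
\]

\begin{defn}[detection process]\label{def:process}
Start from $\rho_{\kappa-1}:=T_{\kappa-1}(|\psi\rangle\langle\psi|)$. For $k=\kappa,\ldots,K$ in turn, the result $s_k$ occurs with conditional probability $\tr[\rho_{k-1}\Pi_k(s_k)]$, and the state then becomes
\begin{equation}\label{collapse}
\rho_k:=\frac{T_k\bigl(\Pi_k(s_k)\,\rho_{k-1}\,\Pi_k(s_k)\bigr)}{\tr[\rho_{k-1}\Pi_k(s_k)]}\,.
\end{equation}
The distribution of the vector $L$ with entries $L_\ell:=\max_k s_{k\ell}$ is denoted by $\Pdet$.
\end{defn}

\section{Statement of the Results}\label{sec:thm}

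\begin{prop}[uniqueness]\label{prop:unique}
A probability measure on $\Gamma(\Sigma)$ is determined by its values on the sets $M_\sP(L)$, as $\sP$ ranges over the admissible partitions.
\end{prop}

\begin{thm}\label{thm:prob}
Consider a hypersurface evolution satisfying (IL) and (PL), a unit vector $\psi\in\Hilbert_{\Sigma_0}$, and a Cauchy surface $\Sigma$. For every admissible partition $\sP$ and every $L\in\{0,1\}^r$,
\begin{equation}\label{main}
\lim_{\varepsilon\to0}\Pdet(L)=\Born\bigl(M_\sP(L)\bigr).
\end{equation}
Hence, by Proposition~\ref{prop:unique}, exactly one probability measure on $\Gamma(\Sigma)$ reproduces all limiting detection probabilities, namely the curved Born distribution.
\end{thm}

The removal maps are there to exclude double detections. Lienert and Tumulka conjectured, in a footnote to \cite[Sec.~1.2.3]{LT}, that double detections have no effect in the limit. We prove this in the following form, in which only the ordinary collapse rule is used.

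\begin{thm}\label{thm:double}
Theorem~\ref{thm:prob} remains true if every $T_k$ in Definition~\ref{def:process} is replaced by the identity map.
\end{thm}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:unique}}\label{sec:proofunique}

A finite union $Y$ of open balls defines an admissible partition with $r=1$, for which $M_\sP(0)=\emptyset(Y)$. These sets $\emptyset(Y)$ form a family closed under intersection, so it suffices to show that the $\sigma$-algebra they generate contains all Borel sets. It contains $E=\exists(O_1)\cap\cdots\cap\exists(O_n)$ for any disjoint open balls $O_1,\ldots,O_n$ with rational centers and radii. The union of all such $E$ for fixed $n\ge1$ is $\{\#q\ge n\}$. So it also contains $\{\emptyset\}$ and the sets $E\cap\{\#q=n\}$, which together form a countable base of the topology of $\Gamma(\Sigma)$.\qed

\subsection{Proof of Theorem~\ref{thm:prob}}\label{sec:proofmain}

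Fix $J\subseteq\{1,\ldots,r\}$ and put $Q:=\bigcup_{\ell\in J}Q_\ell$. Let $N^\varepsilon(J)$ be the probability that $s_{k\ell}=0$ for all $k$ and all $\ell\in J$. We derive a recursion for it from (IL), bound it by means of (PL), and then let $\varepsilon\to0$.

\subsubsection{Recursion for the Probability of Silence}\label{sec:recursion}

Define positive operators
\begin{equation}\label{sigma}
\sigma_{\kappa-1}:=T_{\kappa-1}(|\psi\rangle\langle\psi|),\qquad
\sigma_k:=\sum_{s_k}{}'\;T_k\bigl(\Pi_k(s_k)\,\sigma_{k-1}\,\Pi_k(s_k)\bigr),
\end{equation}
where the prime restricts the sum to those $s_k$ with $s_{k\ell}=0$ for all $\ell\in J$. The denominators in \eqref{collapse} are the conditional probabilities. Their product is the probability of the whole record, which is therefore the trace of the final state computed without them. Summing over records gives
\[
N^\varepsilon(J)=\tr\sigma_K .
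\]

Let $\Xi_k$ be the graph of $f_k:=\max(f,k\varepsilon)$. It coincides with $\Sigma$ above $A_k$ and with $\Upsilon_k$ above $F_k$. It is a Cauchy surface: along an inextendible causal curve, $x^0-f(\vx)$ and $x^0-k\varepsilon$ are strictly increasing by \eqref{lip} and each has a zero, so their minimum has exactly one zero. Put
\[
V_k(Y):=V_{\Xi_k}(Y),\qquad p_k(Y):=\tr[\sigma_kV_k(Y)]\ \le\ \tr\sigma_k .
\]

\begin{prop}\label{prop:step}
For every $Y\subseteq\RRR^3$,
\begin{align}
p_k(Y)&=p_k(Y\cap A_k) &&(\kappa-1\le k\le K),\label{pa}\\
p_{\kappa-1}(Y)&=\Born\bigl(\emptyset(Y\cap A_{\kappa-1})\bigr),\label{pb}\\
p_k(Y)&=\tr\bigl[\sigma_{k-1}V_k\bigl((Y\cap A_k)\cup(Q\cap B_k)\bigr)\bigr] &&(\kappa\le k\le K).\label{pc}
\end{align}
\end{prop}

\begin{proof}
By (IL), the evolution from $\Upsilon_k$ to $\Xi_k$ is the identity on $\Hilbert_{F_k}$. Together with (iii), this shows that on $\Hilbert_{A_k}\otimes\Hilbert_{F_k}$,
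\begin{equation}\label{factor}
V_k(Y)=X\otimes P_{F_k}\bigl(\emptyset(Y\cap F_k)\bigr),\qquad\text{where}\quad X\otimes I=V_k(Y\cap A_k).
\end{equation}
The second factor leaves the vacuum fixed. Hence, for every trace-class $\rho$,
\[
\tr[T_k(\rho)V_k(Y)]=\tr[(\tr_{F_k}\rho)X]=\tr[\rho\,V_k(Y\cap A_k)].
\]
Each $\sigma_k$ has the form $T_k(\rho)$, so \eqref{pa} follows. So does \eqref{pb}, because $V_{\kappa-1}(Y\cap A_{\kappa-1})=V_\Sigma(Y\cap A_{\kappa-1})$ by Proposition~\ref{prop:void}. Finally, since $B_k\subseteq F_k$, the projections $\Pi_k(s_k)$ act only on $\Hilbert_{F_k}$ and commute with $V_k(Y\cap A_k)$. Thus
\[
p_k(Y)=\sum_{s_k}{}'\,\tr\bigl[\sigma_{k-1}\,\Pi_k(s_k)\,V_k(Y\cap A_k)\bigr].
\]
As $\sum'\Pi_k(s_k)=V_{\Upsilon_k}(Q\cap B_k)=V_k(Q\cap B_k)$, this is \eqref{pc}.
\end{proof}

\subsubsection{Bounds for the Probability of Silence}

Let
\[
Q^+:=\{\vx:\dist(\vx,Q)\le\varepsilon\},\qquad Q^-:=\{\vx:\dist(\vx,Q^c)>\varepsilon\},
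\]
so that $Q^-\subseteq Q\subseteq Q^+$.

\begin{prop}\label{prop:bounds}
For every $\varepsilon>0$,
\[
\Born\bigl(\emptyset(Q^+)\bigr)\ \le\ N^\varepsilon(J)\ \le\ \Born\bigl(\emptyset(Q^-)\bigr).
\]
\end{prop}

\begin{proof}
We first show that
\begin{align}
V_{k-1}(Q^+)&\le V_k\bigl((Q^+\cap A_k)\cup(Q\cap B_k)\bigr),\label{up}\\
V_k\bigl((Q^-\cap A_k)\cup(Q\cap B_k)\bigr)&\le V_{k-1}(Q^-\cap A_{k-1}).\label{down}
\end{align}
We check the hypothesis of Proposition~\ref{prop:void} for each. Let $x\in\Xi_{k-1}$ and $y\in\Xi_k$ be causally related. The two surfaces coincide above $A_k$. So if $\vx$ or $\vy$ lies in $A_k$, then $x=y$, and there is nothing to check, since the sets on the two sides of either inequality agree within $A_k$. Otherwise $\vx,\vy\in F_k$, so $y^0=k\varepsilon$ and
\[
|\vx-\vy|\le k\varepsilon-f_{k-1}(\vx)\le\varepsilon .
\]
If now $\vy\in Q\cap B_k$, then $\vx\in Q^+$; this gives \eqref{up}. If $\vx\in Q^-\cap A_{k-1}$, then $\vy\in Q$, and also $\vy\in B_k$ because $\vx\in C_k$ and $f_{k-1}(\vx)=f(\vx)$; this gives \eqref{down}.

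Take the expectation of \eqref{up} and \eqref{down} in the positive operator $\sigma_{k-1}$. By \eqref{pc} and \eqref{pa},
\[
p_{k-1}(Q^+)\le p_k(Q^+),\qquad p_k(Q^-)\le p_{k-1}(Q^-)\qquad(\kappa\le k\le K).
\]
By \eqref{kappaK}, $Q^-$ is contained in $A_{\kappa-1}$ and disjoint from $A_K$. Using \eqref{pb} and \eqref{pa} at the two ends of the process, we obtain
\begin{gather*}
\Born\bigl(\emptyset(Q^+)\bigr)\le p_{\kappa-1}(Q^+)\le p_K(Q^+)\le\tr\sigma_K,\\
\tr\sigma_K=p_K(Q^-)\le p_{\kappa-1}(Q^-)=\Born\bigl(\emptyset(Q^-)\bigr).\qedhere
\end{gather*}
\end{proof}

\subsubsection{The Limit $\varepsilon\to0$}\label{sec:limit}

The number $\Born(\emptyset(Q))$ lies between the same two bounds, so
\[
\bigl|N^\varepsilon(J)-\Born(\emptyset(Q))\bigr|\ \le\ \Born\bigl(\exists(Q^+\setminus Q^-)\bigr).
\]
As $\varepsilon\downarrow0$, the sets $Q^+\setminus Q^-$ decrease to $\partial Q$. Since configurations are finite, the sets $\exists(Q^+\setminus Q^-)$ decrease to $\exists(\partial Q)$. This event has probability zero by (i), because $\partial Q\subseteq\bigcup_\ell\partial Q_\ell$ is a $\mu_\Sigma$-null set. Hence $N^\varepsilon(J)\to\Born(\emptyset(Q))$.

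Now fix $L$ and let $Z:=\{\ell:L_\ell=0\}$. Inclusion--exclusion, applied first to the detection process and then to $\Born$, gives
\begin{align*}
\Pdet(L)&=\sum_{J\supseteq Z}(-1)^{|J\setminus Z|}\,N^\varepsilon(J)\\
&\xrightarrow{\ \varepsilon\to0\ }\ \sum_{J\supseteq Z}(-1)^{|J\setminus Z|}\,\Born\Bigl(\bigcap_{\ell\in J}\emptyset(Q_\ell)\Bigr)=\Born\bigl(M_\sP(L)\bigr).
\end{align*}
This is \eqref{main}, and the proof of Theorem~\ref{thm:prob} is complete.\qed

\subsection{Proof of Theorem~\ref{thm:double}}

Define $\sigma_k$ and $p_k$ as before, omitting the $T_k$ from \eqref{sigma}. Again $N^\varepsilon(J)=\tr\sigma_K$. By \eqref{factor}, $\Pi_k(s_k)$ commutes with every $V_k(Y)$, so in place of \eqref{pb} and \eqref{pc} we have
\begin{equation}\label{pd}
p_{\kappa-1}(Y)=\langle\psi|V_{\kappa-1}(Y)|\psi\rangle,\qquad
p_k(Y)=\tr\bigl[\sigma_{k-1}V_k\bigl(Y\cup(Q\cap B_k)\bigr)\bigr].
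\end{equation}

\medskip
\noindent\emph{Upper bound.} By \eqref{down} and \eqref{pd}, $p_k(Q^-\cap A_k)$ is non-increasing in $k$. It equals $\Born(\emptyset(Q^-))$ for $k=\kappa-1$ and $\tr\sigma_K$ for $k=K$. So $N^\varepsilon(J)\le\Born(\emptyset(Q^-))$.

\medskip
\noindent\emph{Lower bound.} Let $G_\varepsilon$ be the past of the compact set
\[
\{x:\ \vx\in\overline Q,\ f(\vx)\le x^0\le f(\vx)+2\varepsilon\}.
\]
It is closed. Let $Y_k$ and $W_\varepsilon$ be the projections to $\RRR^3$ of $\Xi_k\cap G_\varepsilon$ and $\Sigma\cap G_\varepsilon$, respectively. A point $\vy\in B_k$ is within distance $\varepsilon$ of $C_k$, so $f(\vy)\le k\varepsilon\le f(\vy)+2\varepsilon$ by \eqref{lip}. Therefore $Q\cap B_k\subseteq Y_k$, and \eqref{pd} gives $p_k(Y_k)=\tr[\sigma_{k-1}V_k(Y_k)]$.

If one Cauchy surface lies in the past of another, then a point of the first that is causally related to a point of the second lies in the past of that point. Since $G_\varepsilon$ contains the past of each of its points, and $f\le f_{k-1}\le f_k$, Proposition~\ref{prop:void} yields $V_\Sigma(W_\varepsilon)\le V_{\kappa-1}(Y_{\kappa-1})$ and $V_{k-1}(Y_{k-1})\le V_k(Y_k)$. Thus
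\[
\Born\bigl(\emptyset(W_\varepsilon)\bigr)\le p_{\kappa-1}(Y_{\kappa-1})\le\cdots\le p_K(Y_K)\le N^\varepsilon(J).
\]

The sets $W_\varepsilon$ contain $\overline Q$ and decrease as $\varepsilon\downarrow0$. By compactness, a point of $\Sigma$ belonging to every $G_\varepsilon$ lies in the past of a point of $\Sigma$ above $\overline Q$, and hence equals that point. So $\bigcap_\varepsilon W_\varepsilon=\overline Q$, and Section~\ref{sec:limit} applies with $W_\varepsilon$ in place of $Q^+$.\qed

\section{Conclusions}\label{sec:conclusions}

The curved Born rule follows from the horizontal measurement rules by comparing two consecutive surfaces $\Xi_{k-1}$ and $\Xi_k$. Interaction locality makes each measurement commute with the question whether a later part of $\Sigma$ is empty. Propagation locality then gives the inequalities \eqref{up} and \eqref{down}. Because the same margin $\varepsilon$ serves at every step, no error accumulates as the number of steps grows. Theorem~\ref{thm:double} shows that the removal of detected particles, the one nonstandard ingredient of the detection process, can be dispensed with.

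\end{document}
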